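\documentclass[a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{define}{Definition}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{thm}{Theorem}[section]
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\let\div\undefined
\DeclareMathOperator{\div}{div}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\HN{\mathcal H^{N-1}}
\begin{document}
\title{A Picone identity and the strong maximum principle for variable exponent operators.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this work, we determine how regular the exponent has to be for the $p(x)$-Laplacian to obey the strong maximum principle. We show that log-H\"older continuity is not enough, nor is H\"older continuity of every order less than one. For any modulus of continuity $\omega$ with $\int_0^1 ds/\omega(s)<\infty$, we construct an exponent with modulus $\omega$ and a nonnegative $p(x)$-harmonic function which vanishes exactly on one half of a ball. The Osgood condition is thus necessary as well as sufficient. On the other hand, using a Picone identity on well chosen spheres, we prove the strong maximum principle for every exponent in $W^{1,s}$ with $s>N-1$, continuous or not. It fails for $s=N-1$ when $N\geq 3$.
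\end{abstract}

\section{Introduction and main results}
This paper is devoted to the following question: for which exponents $p(\cdot)$ is every nonnegative and nontrivial solution of
$$\Delta_{p(x)}u\eqdef\div(|\nabla u|^{p(x)-2}\nabla u)=0$$
strictly positive? For a constant exponent, positivity follows from the Harnack inequality \cite{Tr}. Its starting point is a bound on $\nabla\log u$, which one can read off from the Picone identity of Allegretto and Huang \cite{AH}.

For variable exponents, the standard hypothesis of the regularity theory is log-H\"older continuity (see \cite{DHHR,HHLN}):
\begin{equation}\label{logH}
|p(x)-p(y)|\leq \frac{C}{\log(e+1/|x-y|)}.
\end{equation}
Under \eqref{logH}, Alkhutov \cite{Al} proved that a bounded nonnegative solution in a ball $B_{4R}$ satisfies
\begin{equation}\label{harnack}
\sup_{B_R}u\leq C\Big(\inf_{B_R}u+R\Big),
\end{equation}
where $C$ depends on $\sup u$; see also \cite{HKL,Wo}. Because of the additive term, \eqref{harnack} does not exclude zeros. The strong maximum principle was obtained by barrier arguments for $C^1$ or Lipschitz exponents \cite{FZZ,Zh,Wo}. Harjulehto, H\"ast\"o, Latvala and Toivanen \cite{HHLT} then proved it, even for quasisuperminimizers, when the modulus of continuity of $p$ is slightly weaker than Lipschitz. To our knowledge, it has remained open whether the principle holds under \eqref{logH}, or even for H\"older continuous exponents, and whether the term $R$ in \eqref{harnack} can be removed.

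We answer these questions in the negative. We also find the exact threshold in two scales of regularity: moduli of continuity and, for $N\geq3$, Sobolev spaces.

Our positive results use a variant of the Picone identity of Arora, Giacomoni and Warnault \cite{AGW} (see \cite{BF} for constant $p$). For $v>0$, $w\geq0$ and $1\le r\leq\inf p$, it reads
\begin{equation}\label{AGW}
|\nabla v|^{p(x)-2}\nabla v\cdot\nabla\bigg(\frac{w^r}{v^{r-1}}\bigg)\leq|\nabla w|^r|\nabla v|^{p(x)-r}.
\end{equation}
The exponent $r$ of the quotient is a constant, not tied to $p(x)$, so that $p$ is never differentiated. We use this freedom to choose $r$ anew in each small ball. The mismatch between $p(x)$ and $r$ then appears only through the weight $v^{p(x)-r}$. Positivity spreads if this weight is under control on sufficiently many spheres, whereas in our counterexamples it oscillates strongly.

We now fix the setting. Let $\Omega\subset\R^N$, $N\geq2$, be a connected open set and let $p$ be a measurable function with
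$$1<p_-\leq p(x)\leq p_+<\infty\quad\mbox{in }\Omega.$$
The space $W^{1,p(x)}(\Omega)$ consists of the weakly differentiable functions $u$ such that $|u|^{p(x)}$ and $|\nabla u|^{p(x)}$ are integrable, and $W^{1,p(x)}_0(\Omega)\eqdef W^{1,1}_0(\Omega)\cap W^{1,p(x)}(\Omega)$. We write $B_\rho(y)$ and $S_\rho(y)$ for the open ball and the sphere of radius $\rho$ centered at $y$, and $|E|$ for the Lebesgue measure of $E$. We consider Carath\'eodory fields $a:\Omega\times\R^N\to\R^N$ satisfying, for some $\Lambda\geq1$,
\begin{itemize}
\item[$(A)$] $a(x,\xi)\cdot\xi\geq\Lambda^{-1}|\xi|^{p(x)}$ and $|a(x,\xi)|\leq\Lambda|\xi|^{p(x)-1}$ for a.e. $x\in\Omega$ and all $\xi\in\R^N$.
\end{itemize}
We refer to $N,p_-,p_+,\Lambda$ as the data.

\begin{define}
A function $u\in W^{1,p(x)}_{loc}(\Omega)$ is a supersolution if
$$\int_\Omega a(x,\nabla u)\cdot\nabla\varphi~dx\geq0$$
for every nonnegative $\varphi\in W^{1,p(x)}(\Omega)$ with compact support, and a solution if equality always holds. We say that the strong maximum principle {\rm(SMP)} holds if every nonnegative supersolution either vanishes a.e. in $\Omega$ or has a positive essential infimum on every open set $\Omega'\Subset\Omega$.
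\end{define}
\noindent Under \eqref{logH}, it is equivalent to use smooth test functions only (see \cite{DHHR}).

In Section 2, we keep the remainder term in the Picone identity and obtain the following estimate, in which no regularity of $p$ is assumed.

\begin{pro}[Picone estimate]\label{picone}
Assume $(A)$. Let $u\geq0$ be a supersolution, $r\in[p_-,p_+]$, $\epsilon,\tau>0$ and $v=u+\epsilon$. Then, for any Lipschitz function $\zeta:\Omega\to[0,1]$ with compact support,
\begin{equation}\label{pic}
\int_{\{v<\tau\}}\zeta^{p_+}v^{p(x)-r}|\nabla\log v|^{p(x)}~dx\leq C\int_{\{v<\tau\}}v^{p(x)-r}|\nabla\zeta|^{p(x)}~dx,
\end{equation}
where $C$ depends only on the data.
\end{pro}

Logarithmic estimates with a frozen exponent are classical (see \cite{Al,HKL}). What matters here is that the right-hand side of \eqref{pic} involves $p$ only where $\nabla\zeta\neq0$. Following an idea of Bella and Sch\"affner \cite{BS} for nonuniformly elliptic equations, we concentrate $\nabla\zeta$ on good spheres. This leads in Section 3 to our first main result.

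\begin{thm}\label{sobolev}
Assume $(A)$ and $p\in W^{1,s}_{loc}(\Omega)$ for some $s>N-1$. Then {\rm(SMP)} holds. Moreover, for any ball $B\Subset\Omega$ and any open set $\Omega'\Subset\Omega$, there exists $\vartheta\geq1$ such that, for every nonnegative supersolution $u$ and every $t\in(0,\frac12]$,
\begin{equation}\label{quant}
u\geq t\ \mbox{ a.e. in }B\quad\Longrightarrow\quad u\geq t^{\vartheta}\ \mbox{ a.e. in }\Omega'.
\end{equation}
\end{thm}

When $s\leq N$, the exponent in Theorem \ref{sobolev} may be discontinuous. As far as we know, the result is new for every finite $s$.

\begin{remark}
One cannot replace $t^\vartheta$ by a constant multiple of $t$, even for smooth exponents. It suffices to take $p=p(x_1)$ increasing and to let $c\to0^+$ in the $p(x)$-harmonic functions $\int_0^{x_1}c^{1/(p(\tau)-1)}d\tau$; compare \cite{HKL}.
\end{remark}

In Section 4, we turn to continuous exponents. By a modulus we mean a continuous, concave, strictly increasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. We say that $p$ has modulus $\omega$ if $|p(x)-p(y)|\leq\omega(|x-y|)$ for all $x,y$. The Osgood condition is
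\begin{equation}\label{osgood}
\int_0^1\frac{ds}{\omega(s)}=\infty.
\end{equation}

\begin{thm}\label{osg}
Assume $(A)$ and that $p$ has a modulus satisfying \eqref{osgood}. Then {\rm(SMP)} holds.
\end{thm}

We do not claim Theorem \ref{osg} as new: this type of result, and its proof by chains of shrinking balls, are due to \cite{HHLT}. We include a short proof so that the characterization below is self-contained. Our second main result, proved in Section 5, shows that both theorems are optimal.

\begin{thm}\label{counter}
Let $B_1$ be the unit ball of $\R^N$, $p_0>1$ and $\epsilon>0$. In each of the two cases below, there exist an exponent $p$ satisfying \eqref{logH} and $|p-p_0|\leq\epsilon$, and a bounded, continuous, nonnegative solution $u$ of $\Delta_{p(x)}u=0$ in $B_1$, with the stated properties.
\begin{itemize}
\item[(i)] Let $N\geq2$ and let $\omega$ be any modulus for which \eqref{osgood} fails. Then $p$ has modulus $\omega$ and $\{u=0\}=B_1\cap\{x_1\leq0\}$.
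\item[(ii)] Let $N\geq3$. Then $p\in W^{1,N-1}(B_1)$ and $\{u=0\}=B_1\cap\{x_1=\dots=x_{N-1}=0\}$.
\end{itemize}
\end{thm}

In (i) we may take $\omega(s)=s\log^2(1/s)$ near $0$. Combining the three theorems, we get:

\begin{cor}\label{iff}
Consider the $p(x)$-Laplacian in $B_1\subset\R^N$, $N\geq2$.
\begin{itemize}
\item[(i)] {\rm(SMP)} holds for all exponents with modulus $\omega$ if and only if $\omega$ satisfies \eqref{osgood}.
\item[(ii)] Let $N\geq3$ and $1\leq s\leq\infty$. Then {\rm(SMP)} holds for all exponents in $W^{1,s}(B_1)$ if and only if $s>N-1$.
\item[(iii)] There exist an exponent belonging to $C^{0,\alpha}$ for all $\alpha<1$ and a bounded nonnegative solution $u$ such that $\inf_{B_R(0)}u=0<\sup_{B_R(0)}u$ for all $R<1$. Hence the term $R$ in \eqref{harnack} cannot be removed, even if $C$ is allowed to depend on $u$ and $R$.
\end{itemize}
\end{cor}

\begin{remark}
Theorem \ref{counter} (i) also shows that unique continuation fails in the plane for H\"older continuous exponents, whereas it holds for constant ones \cite{Ma1}. In the Sobolev scale, the only case that we do not decide is $N=2$, $s=1$.
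\end{remark}

\section{Picone identity and expansion of positivity}
Throughout Sections 2, 3 and 4, we assume $(A)$.

\subsection{Picone identity}
We start with a pointwise inequality. It is a form of \eqref{AGW}, with $w^r=\zeta^{p_+}$, in which part of the negative term is retained.

\begin{Lem}\label{pointwise}
Let $r\in[p_-,p_+]$ and $c\geq0$. Let $v>0$ and $0\leq\zeta\leq1$ be weakly differentiable. Then, a.e. on $\{v^{1-r}>c\}$,
$$a(x,\nabla v)\cdot\nabla\big(\zeta^{p_+}(v^{1-r}-c)\big)\leq v^{p(x)-r}\Big(C|\nabla\zeta|^{p(x)}-\frac{p_--1}{2\Lambda}\,\zeta^{p_+}|\nabla\log v|^{p(x)}\Big),$$
where $C$ depends only on the data.
\end{Lem}
\begin{proof}
Write $p=p(x)$. The left-hand side equals
$$p_+\zeta^{p_+-1}(v^{1-r}-c)\,a(x,\nabla v)\cdot\nabla\zeta-(r-1)\zeta^{p_+}v^{-r}a(x,\nabla v)\cdot\nabla v.$$
By $(A)$, this is at most
$$v^{p-r}\Big(p_+\Lambda\,\zeta^{p_+-1}|\nabla\log v|^{p-1}|\nabla\zeta|-\frac{p_--1}{\Lambda}\,\zeta^{p_+}|\nabla\log v|^{p}\Big).$$
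We use the inequality $X^{p-1}Y\leq\eta X^p+\eta^{1-p}Y^p$ with
$$X=\zeta^{\frac{p_+-1}{p-1}}|\nabla\log v|,\qquad Y=|\nabla\zeta|,\qquad\eta=\frac{p_--1}{2p_+\Lambda^2}.$$
Since $(p_+-1)p/(p-1)\geq p_+$, we have $X^p\leq\zeta^{p_+}|\nabla\log v|^p$, and the lemma follows.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{picone}:}
Since $v\geq\epsilon$, the function $\varphi=\zeta^{p_+}(v^{1-r}-\tau^{1-r})^+$ is an admissible test function. Its gradient vanishes a.e. on $\{v\geq\tau\}$. On $\{v<\tau\}$ we apply Lemma \ref{pointwise} with $c=\tau^{1-r}$, and we integrate. \qed

\medskip
\noindent We also need the weak minimum principle.

\begin{Lem}\label{weak}
Let $u$ be a supersolution and let $B\Subset\Omega$ be a ball. If $u\geq t$ a.e. in a neighborhood of $\partial B$, then $u\geq t$ a.e. in $B$.
\end{Lem}
\begin{proof}
Testing with $(t-u)^+\chi_B$ gives $\nabla(t-u)^+=0$ a.e. in $B$. Thus $(t-u)^+$ is constant in $B$, and it vanishes near $\partial B$.
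\end{proof}

\subsection{Expansion of positivity}
\begin{define}
Let $B_{2h}(y)\Subset\Omega$ and $\delta\geq0$. We say that $p$ is $\delta$-flat at $(y,h)$ if there exist $r\in[p_-,p_+]$ and a measurable set $G\subset(\frac{5h}4,\frac{7h}4)$ with $|G|\geq\frac{3h}8$ such that
$$|p(x)-r|\leq\delta\quad\mbox{for a.e. $x$ with }|x-y|\in G.$$
\end{define}
\noindent Nothing is required of $p$ outside the spheres $S_\rho(y)$, $\rho\in G$.

\begin{pro}\label{expansion}
For any $\sigma\in(0,1)$, there exists $\kappa\in(0,1/e)$, depending only on $\sigma$ and the data, with the following property. Let $u\geq0$ be a supersolution, $B_{2h}(y)\Subset\Omega$ and $t>0$. Assume that $p$ is $\delta$-flat at $(y,h)$ with
\begin{equation}\label{small}
\delta\big(|\log(t/h)|+\log(1/\kappa)\big)\leq1,
\end{equation}
and that
\begin{equation}\label{fraction}
\HN(\{u\geq t\}\cap S_\rho(y))\geq\sigma\,\HN(S_\rho(y))
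\end{equation}
for all $\rho$ in a subset of $(\frac{5h}4,\frac{7h}4)$ of measure at least $\frac{3h}8$. Then $u\geq\kappa t$ a.e. in $B_{5h/4}(y)$.
\end{pro}
\begin{proof}
The constants $C$ below depend only on $\sigma$ and the data. In particular they do not depend on $\kappa$, which is fixed in Step 2.

\noindent{\bf Step 1:} The energy inequality\\
Let $r$ and $G$ be given by the flatness of $p$. Set
$$v=u+\kappa t,\qquad w=\Big(\log\frac{(1+\kappa)t}{v}\Big)^+,\qquad W=\Big(\frac vh\Big)^{p(x)-r}.$$
Then $w=0$ on $\{u\geq t\}$, while $\kappa t\leq v\leq t/\kappa$ on $\{w>0\}$. By \eqref{small},
\begin{equation}\label{W}
e^{-1}\leq W\leq e\quad\mbox{a.e. on }\{w>0\}\cap\{|x-y|\in G\}.
\end{equation}
For $k\geq0$, we apply \eqref{pic} with $\tau=(1+\kappa)te^{-k}$ and multiply by $h^r$. This gives
$$\int_{\{w>k\}}\zeta^{p_+}W(h|\nabla w|)^{p(x)}dx\leq C\int_{\{w>k\}}W(h|\nabla\zeta|)^{p(x)}dx.$$
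We now compose $w$, $W$ and $p$ with $x\mapsto y+hx$ and keep the same notation. For any Lipschitz $\zeta:B_2\to[0,1]$ with compact support and any $k\geq0$, we obtain
\begin{equation}\label{energy}
\int_{\{w>k\}}\zeta^{p_+}W|\nabla w|^{p(x)}dx\leq C\int_{\{w>k\}}W|\nabla\zeta|^{p(x)}dx.
\end{equation}
Intersecting the two sets of radii in the hypotheses, we find $G_0\subset(\frac54,\frac74)$ with $|G_0|\geq\frac14$ such that, for $\rho\in G_0$, the bounds \eqref{W} hold on $S_\rho\cap\{w>0\}$ and $w$ vanishes on at least a fraction $\sigma$ of $S_\rho$. After removing a null set of radii, we also have $w\in W^{1,1}(S_\rho)$, with tangential gradient bounded by $|\nabla w|$.

\noindent{\bf Step 2:} De Giorgi iteration on spheres\\
Let $k_*\geq1$ be chosen below and define
$$k_j=k_*(1-2^{-j}),\qquad m_j(\rho)=\HN(S_\rho\cap\{w>k_j\}),$$
$$M=\HN(S_2),\qquad\beta=2^{N(p_++1)}.$$
We construct measurable sets $G_0\supset G_1\supset\dots$ such that
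\begin{equation}\label{induc}
|G_j|\geq\tfrac18(1+2^{-j})\qquad\mbox{and}\qquad m_j\leq M\beta^{-j}\ \mbox{ on }G_j.
\end{equation}
This is clear for $j=0$. Assume it for some $j$ and put $d=2^{-j-5}$. Choose $\rho_j$ such that $F=G_j\cap(\rho_j,2)$ has measure $d$, and take
$$\zeta(x)=d^{-1}\big|F\cap(|x|,2)\big|.$$
Then $\zeta=1$ in $B_{\rho_j}$ and $|\nabla\zeta|=d^{-1}\chi_F(|x|)$ a.e. From \eqref{energy}, \eqref{W}, \eqref{induc} and $|\nabla w|\leq1+|\nabla w|^{p(x)}$, we deduce
$$\int_{G_j\setminus F}\int_{S_\rho}|\nabla(w-k_j)^+|~d\HN d\rho\leq Cd^{1-p_+}\beta^{-j}.$$
By the Chebyshev inequality, there is $G_{j+1}\subset G_j\setminus F$ with $|G_{j+1}|\geq|G_j|-2d\geq\frac18(1+2^{-j-1})$ and
$$\int_{S_\rho}|\nabla(w-k_j)^+|~d\HN\leq C2^{jp_+}\beta^{-j}\quad\mbox{for }\rho\in G_{j+1}.$$
For these radii, Theorem \ref{spheres} (i) applied to $(w-k_j)^+$ yields
$$k_*2^{-j-1}m_{j+1}(\rho)^{\frac{N-1}N}\leq C2^{jp_+}\beta^{-j}.$$
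Since $2^{p_++1}\beta^{-1}=\beta^{-(N-1)/N}$, it follows that
$$m_{j+1}(\rho)\leq(C/k_*)^{\frac N{N-1}}\beta^{-j}.$$
We fix $k_*\geq1$ so that $(C/k_*)^{N/(N-1)}\leq M/\beta$, which proves \eqref{induc} for $j+1$. Finally we set $\kappa=e^{-k_*}/2$.

\noindent{\bf Step 3:} Conclusion\\
The set $G_\infty=\bigcap_jG_j$ has measure at least $\frac18$, and $w\leq k_*$ a.e. on $S_\rho$ for $\rho\in G_\infty$. Take $k=k_*$ and $\zeta(x)=|G_\infty\cap(|x|,2)|/|G_\infty|$ in \eqref{energy}. The right-hand side is zero and $W>0$, so $(w-k_*)^+$ is constant in the ball $\{\zeta>0\}$. This ball contains $B_{5/4}$, and it contains $S_\rho$ for a.e. $\rho\in G_\infty$. Hence the constant is zero. In the original variables, $u+\kappa t\geq e^{-k_*}t=2\kappa t$ a.e. in $B_{5h/4}(y)$.
\end{proof}

\noindent We use Proposition \ref{expansion} in the following form.

\begin{cor}\label{step}
There exist $\kappa\in(0,1/e)$ and $\epsilon_0\in(0,1)$, depending only on the data, with the following property. Let $u\geq0$ be a supersolution, $B_{2h}(y)\Subset\Omega$ and $t>0$. Suppose that $p$ is $\delta$-flat at $(y,h)$ with
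$$\delta\big(1+|\log(t/h)|\big)\leq\epsilon_0.$$
Assume in addition either\\
\textbf{(c1)} $u\geq t$ a.e. in $B_h(y')$ for some $y'$ with $\frac{7h}8\leq|y-y'|\leq h$,\\
or\\
\textbf{(c2)} $|\{u<t\}\cap B_{2h}(y)|\leq\epsilon_0h^N$.\\
Then $u\geq\kappa t$ a.e. in $B_{5h/4}(y)$.
\end{cor}
\begin{proof}
Under \textbf{(c1)}, each sphere $S_\rho(y)$ with $\frac{5h}4<\rho<\frac{7h}4$ has a point within distance $\frac{7h}8$ of $y'$. The cap cut out by the ball of radius $\frac h8$ around this point lies in $B_h(y')$. So \eqref{fraction} holds for a.e. such $\rho$, with $\sigma=\sigma(N)\leq\frac12$. Under \textbf{(c2)}, with $\epsilon_0$ small in terms of $N$, \eqref{fraction} holds for the same $\sigma$ outside a set of radii of measure at most $\frac h8$. Let $\kappa$ be given by Proposition \ref{expansion}. Requiring also $\epsilon_0\leq1/\log(1/\kappa)$, we obtain \eqref{small}.
\end{proof}

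\noindent From now on, $\kappa$ and $\epsilon_0$ denote the constants of Corollary \ref{step}.

\section{Application of Picone identity to Sobolev exponents}
In this section we prove Theorem \ref{sobolev}. We may assume $s<\infty$. We first transport positivity along curves on which a maximal function of $\nabla p$ is integrable; maximal functions are used in a similar way for flows of Sobolev vector fields in \cite{CDL}. Such curves reach every point of almost every sphere, and Lemma \ref{weak} then fills in the ball. The threshold $N-1$ arises for the same reason as in the theory of weakly monotone functions \cite{Ma2}.

\subsection{Preliminary results}
Fix $q\in(N-1,s)$.

\begin{Lem}\label{flat}
There exists $C_1=C_1(N,q)$ such that, whenever $B_{2h}(y)\Subset\Omega$, the exponent $p$ is $\delta$-flat at $(y,h)$ with
$$\delta=C_1h\bigg(\frac1{|B_{2h}|}\int_{B_{2h}(y)}|\nabla p|^qdx\bigg)^{1/q}.$$
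\end{Lem}
\begin{proof}
By scaling, we may take $y=0$ and $h=1$. Let $r\in[p_-,p_+]$ be the mean of $p$ over $B_2$. By the Poincar\'e inequality, $\|p-r\|_{W^{1,q}(B_2)}\leq C\|\nabla p\|_{L^q(B_2)}$. By the Fubini theorem and the Chebyshev inequality,
$$\|p-r\|_{W^{1,q}(S_\rho)}\leq C\|\nabla p\|_{L^q(B_2)}$$
for all $\rho\in(\frac54,\frac74)$ outside a set of measure at most $\frac18$. We conclude by Theorem \ref{spheres} (ii).
\end{proof}

Given $B_{4R}(x_0)\Subset\Omega$, we define
\begin{equation}\label{g}
g\eqdef1+C_1\Big(\mathcal M\big(|\nabla p|^q\chi_{B_{4R}(x_0)}\big)\Big)^{1/q},
\end{equation}
where $\mathcal M$ is the uncentered Hardy--Littlewood maximal operator. The function $g$ is lower semicontinuous, and $g\in L^s(B_{4R}(x_0))$ because $s>q$. By Lemma \ref{flat},
\begin{equation}\label{gflat}
\mbox{$p$ is $hg(x)$-flat at $(y,h)$ whenever }x\in B_{2h}(y)\subset B_{4R}(x_0).
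\end{equation}

Each use of Corollary \ref{step} costs a factor $\kappa$, while the admissible radius may vary wildly along a curve. The next lemma bounds the number of steps by the integral of $g$.

\begin{Lem}\label{chain}
There exist $\epsilon_1\in(0,1)$ and $\vartheta_1\geq1$, depending only on the data, with the following property. Let $\rho<R$ and let $\gamma:[0,T]\to S_\rho(x_0)$ be an arc of a great circle, parametrized by arc length, with
$$T\leq\rho\qquad\mbox{and}\qquad\int_0^Tg(\gamma(\tau))\,d\tau\leq\epsilon_1.$$
Let $u\geq0$ be a supersolution and $L\geq1$. If $u\geq e^{-L}$ a.e. in $B_{e^{-L}}(\gamma(0))\subset\Omega$, then $u\geq e^{-\vartheta_1L}$ a.e. in $B_{e^{-\vartheta_1L}}(\gamma(T))\subset\Omega$.
\end{Lem}
\begin{proof}
Set
$$\vartheta_1=7+41\log(1/\kappa),\qquad\epsilon_1=\frac{\epsilon_0}{\vartheta_1},\qquad\delta=\frac{\epsilon_1}L,\qquad\lambda=\frac{10}9.$$
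Note that $T\leq1$, since $g\geq1$, and that $\frac1{10}\leq\log\lambda\leq\frac19$.

\noindent{\bf Step 1:} Construction of a chain\\
We define successive pairs $(\alpha,h)$, starting from $(0,h_0)$ with $h_0=e^{-L}/2$, by the following rules.
\begin{itemize}
\item If $\alpha+h>T$, we stop.
\item If $\alpha+h\leq T$ and $hg(\gamma(\tau))\leq\delta$ for some $\tau\in[\alpha,\alpha+h]$, we \emph{advance} to $(\alpha+h,\lambda h)$.
\item Otherwise we \emph{shrink} to $(\alpha,h/\lambda)$.
\end{itemize}
At any stage, let $n_+$ and $n_-$ be the numbers of advances and of shrinkings made so far. The current radius is $h=h_0\lambda^{n_+-n_-}$.

\noindent{\bf Step 2:} Number of moves\\
To a shrinking from $(\alpha,h)$ we associate the interval $I=[\alpha,\alpha+h]\subset[0,T]$. On $I$ we have $h>\delta/g(\gamma(\tau))$. Between two shrinkings from the same radius $h$ there is an advance from the radius $h/\lambda$. So the left endpoints of the two intervals differ by at least $\frac{9h}{10}$, and a point belongs to at most two intervals of a given length. The lengths lie in $h_0\lambda^{\mathbb Z}$. Summing a geometric series, we get
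$$n_-=\sum_I\int_I\frac{d\tau}{|I|}\leq2\int_0^T\sum_{\substack{h\in h_0\lambda^{\mathbb Z}\\ h>\delta/g(\gamma(\tau))}}\frac1h\,d\tau\leq\frac{20}\delta\int_0^Tg(\gamma(\tau))\,d\tau\leq20L.$$
Advances are made only from radii $h\leq T\leq1$, so we always have $h\leq\lambda$. Since $\log(1/h_0)\leq2L$, we obtain
$$n_+\leq n_-+1+\frac{\log(1/h_0)}{\log\lambda}\leq41L.$$
Thus the construction stops. Moreover $h\geq h_0\lambda^{-20L}\geq e^{-5L}$. Setting $t=e^{-L}\kappa^{n_+}$, we have at every stage
\begin{equation}\label{stage}
t\geq e^{-\vartheta_1L}\qquad\mbox{and}\qquad1+|\log(t/h)|\leq\vartheta_1L.
\end{equation}

\noindent{\bf Step 3:} Propagation\\
We claim that, at every stage, $u\geq t$ a.e. in $B_{9h/8}(\gamma(\alpha))$. This is true initially and is preserved by a shrinking. Consider an advance, and put $y'=\gamma(\alpha)$ and $y=\gamma(\alpha+h)$. Since $h\leq\rho<R$, we have $\frac{7h}8\leq|y-y'|\leq h$ and $B_{2h}(y)\subset B_{4R}(x_0)$. By \eqref{gflat}, $p$ is $\delta$-flat at $(y,h)$. By \eqref{stage}, $\delta(1+|\log(t/h)|)\leq\epsilon_0$. Corollary \ref{step} with \textbf{(c1)} gives $u\geq\kappa t$ a.e. in $B_{5h/4}(y)=B_{9\lambda h/8}(y)$, which proves the claim.

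At the final stage $|\gamma(T)-\gamma(\alpha)|<h$. Hence $u\geq e^{-\vartheta_1L}$ a.e. in $B_{h/8}(\gamma(T))$, and $h/8\geq e^{-8L}\geq e^{-\vartheta_1L}$.
\end{proof}

\subsection{Proof of Theorem \ref{sobolev}}
For two balls $B,B'\subset\Omega$, we write $B\rightsquigarrow B'$ if \eqref{quant} holds with $\Omega'=B'$ for some $\vartheta\geq1$ independent of $u$ and $t$. This relation is transitive. The proof has three steps.

\medskip
\noindent{\bf Step 1:} Claim: if $B_{4R}(x_0)\Subset\Omega$ and $B\subset B_R(x_0)$, then $B\rightsquigarrow B_\rho(x_0)$ for some $\rho>0$\\
Write $B=B_{2b}(y_0)$ and let $g$ be given by \eqref{g}. Choose $\rho\in(0,R)$ such that $\Sigma=S_\rho(x_0)$ meets $B_b(y_0)$ and $g\in L^s(\Sigma)$. This is possible because the first condition holds on an interval of radii and the second for a.e. radius.

Fix $x\in\Sigma$. Let $\gamma_\xi$, $\xi\in\mathbb S^{N-2}$, be the meridians joining $x$ to its antipode, and let $\theta$ be the angle from $x$. When $N=2$, the set $\mathbb S^0$ carries the counting measure. In polar coordinates on $\Sigma$,
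$$\int_{\mathbb S^{N-2}}\Big(\int_{\gamma_\xi}g\Big)d\xi=\int_\Sigma g\,(\rho\sin\theta)^{2-N}d\HN\leq C(N,s,\rho)\|g\|_{L^s(\Sigma)}.$$
Here we used the H\"older inequality and the fact that $(\sin\theta)^{2-N}\in L^{s/(s-1)}(\Sigma)$ for $s>N-1$. The set of $\xi$ for which $\gamma_\xi$ meets $B_b(y_0)$ has measure at least $\HN(\Sigma\cap B_b(y_0))/(\pi\rho^{N-1})>0$. Therefore some arc of a great circle joins a point of $B_b(y_0)$ to $x$ and satisfies $\int g\leq M$, where $M$ does not depend on $x$. We cut it into at most $n$ subarcs on each of which $\int g\leq\min\{\epsilon_1,\rho\}$, with $n$ independent of $x$. Since $g\geq1$, each subarc has length at most $\rho$.

Now let $u\geq0$ be a supersolution with $u\geq t$ a.e. in $B$, where $t\leq\frac12$. Put
$$L=\max\{1,\log(1/t),\log(1/b)\}\leq C(b)\log(1/t).$$
Applying Lemma \ref{chain} to the subarcs in turn, we find that $u\geq e^{-\vartheta_1^nL}\geq t^{C(b)\vartheta_1^n}$ a.e. in a neighborhood of $x$. As $x\in\Sigma$ is arbitrary, Lemma \ref{weak} gives the same bound in $B_\rho(x_0)$.

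\medskip
\noindent{\bf Step 2:} Proof of \eqref{quant}\\
Fix a ball $B\Subset\Omega$ and let $P$ be the set of $x\in\Omega$ such that $B\rightsquigarrow B_\rho(x)$ for some $\rho>0$. Then $P$ is open and contains $B$. Let $x_0\in\overline P\cap\Omega$ and $B_{4R}(x_0)\Subset\Omega$. There is a ball $B'\subset B_R(x_0)$ with $B\rightsquigarrow B'$, so $x_0\in P$ by Step 1. Since $\Omega$ is connected, $P=\Omega$. Covering $\overline{\Omega'}$ by finitely many balls, we obtain \eqref{quant}.

\medskip
\noindent{\bf Step 3:} Proof of (SMP)\\
Let $u\geq0$ be a supersolution which does not vanish a.e. There exist $t>0$ and a density point $y$ of $\{u\geq t\}$ which is also a Lebesgue point of $|\nabla p|^q$. By Lemma \ref{flat}, $p$ is $Ch$-flat at $(y,h)$ for small $h$. Since $h(1+|\log(t/h)|)\to0$ as $h\to0$, Corollary \ref{step} with \textbf{(c2)} shows that $u\geq\kappa t$ a.e. in some ball. We conclude by \eqref{quant}. \qed

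\section{Application to continuous exponents}
\noindent\textbf{Proof of Theorem \ref{osg}:}
By concavity $\omega(2h)\leq2\omega(h)$, so $p$ is $2\omega(h)$-flat at every $(y,h)$, with $r=p(y)$. Let $u\geq0$ be a supersolution which does not vanish a.e. Let $P$ be the open set of points near which $u$ has a positive essential infimum.

\medskip
\noindent{\bf Step 1:} $P$ is not empty\\
Since $\log(1/h)$ is integrable near $0$, \eqref{osgood} implies $\liminf_{h\to0}\omega(h)\log(1/h)=0$. Let $t>0$ be such that $\{u\geq t\}$ has a density point $y$. Corollary \ref{step} with \textbf{(c2)} applies for a suitable small $h$, so $y\in P$.

\medskip
\noindent{\bf Step 2:} $P=\Omega$\\
Define $c$ by $2c(1+\log(1/\kappa))=\epsilon_0$ and, for $j$ large, set $h_j=\omega^{-1}(c/j)\leq1$. This sequence decreases to $0$, and $\sum h_j=\infty$ by Lemma \ref{series}. Let $J=\{j: h_j\geq\kappa^j\}$. Since $\sum\kappa^j<\infty$, we also have $\sum_{j\in J}h_j=\infty$. For $j\in J$,
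$$2\omega(h_j)\big(1+|\log(\kappa^j/h_j)|\big)\leq\frac{2c}j\big(1+j\log(1/\kappa)\big)\leq\epsilon_0.$$
Let $j'$ be the element of $J$ following $j$. If $|y-y'|=h_j$ and $B_{2h_j}(y)\Subset\Omega$, then Corollary \ref{step} with \textbf{(c1)} gives
\begin{equation}\label{osgstep}
u\geq\kappa^j\ \mbox{ a.e. in }B_{h_j}(y')\quad\Longrightarrow\quad u\geq\kappa^{j'}\ \mbox{ a.e. in }B_{h_{j'}}(y).
\end{equation}
Consider a segment $[y_0,x]\subset\Omega$ with $y_0\in P$. Choose $j\in J$ so large that $u\geq\kappa^j$ a.e. in $B_{h_j}(y_0)$ and that $2h_j$ is less than the distance from the segment to $\partial\Omega$. We move towards $x$ by iterating \eqref{osgstep}. Since $\sum_{j\in J}h_j=\infty$, after finitely many steps the current ball contains $x$, so $x\in P$. Any two points of $\Omega$ are joined by a polygonal path, hence $P=\Omega$ and (SMP) follows by compactness. \qed

\section{Failure of the strong maximum principle}
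In this last section we prove Theorem \ref{counter}. As in the counterexamples to unique continuation of Pli\'s \cite{Pl} and Miller \cite{Mi}, we use layers accumulating on the zero set. The mechanism is specific to variable exponents. In the $k$-th layer, the function has size about $e^{-k^2}$ and the exponent has a dip of depth $A/k$. The weight in \eqref{pic} then varies by a factor of about $e^{Ak}$. So the bottom of the dip is a very good conductor, which carries the incoming flux away along the layer before it reaches the next one.

\subsection{Construction of a supersolution}
We treat two geometries together. Let either
$$z=x_1\quad(N\geq2)\qquad\mbox{or}\qquad z=(x_1^2+\dots+x_{N-1}^2)^{1/2}\quad(N\geq3).$$
In both cases, on $\{z>0\}$,
\begin{equation}\label{geom}
|\nabla z|=1,\quad\nabla z\cdot e_N=0,\quad D^2z\,\nabla z=D^2z\,e_N=0,\quad0\leq\Delta z\leq\frac{N-2}z.
\end{equation}
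Fix $p_0>1$ and set $A=10p_0$. Let $(\ell_k)$ be a sequence, defined for large $k$, such that
\begin{equation}\label{ell}
\ell_k\geq2^{-k}\qquad\mbox{and}\qquad\sum_k\ell_k<\infty.
\end{equation}
Put $z_k=2\sum_{j\geq k}\ell_j$, and let $c_k=z_{k+1}+\ell_k$ be the midpoint of $[z_{k+1},z_k]$. For a large integer $k_0$, we define
\begin{equation}\label{defp}
p(x)=p_0-\sum_{k\geq k_0}\frac Ak\Big(1-\frac{|z-c_k|}{\ell_k}\Big)^+.
\end{equation}
The terms of this sum are nonnegative and at most one is nonzero at each point, so the sum equals their supremum. Consequently
\begin{equation}\label{modp}
|p(x)-p(x')|\leq\sup_{k\geq k_0}\frac Ak\min\Big\{1,\frac{|x-x'|}{\ell_k}\Big\}.
\end{equation}
Since $\ell_k\geq2^{-k}$, this implies \eqref{logH}. We take $k_0$ so large that $\frac{p_0+1}2\leq p\leq p_0$.

\begin{pro}\label{super}
If $k_0$ is large enough, there exists a Lipschitz function $U\geq0$ on $\overline{B_1}$ which vanishes exactly on $\{z\leq0\}$ and satisfies
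\begin{equation}\label{Usuper}
\int_{B_1}|\nabla U|^{p(x)-2}\nabla U\cdot\nabla\varphi~dx\geq0\quad\mbox{for all }\varphi\in W^{1,1}_0(B_1),\ \varphi\geq0.
\end{equation}
\end{pro}
\begin{proof}
{\bf Step 1:} Definition of $U$\\
We take $U(x)=f(z)\phi(x_N)$, where $\phi(x_N)=\sqrt{2+x_N}$. On $[-1,1]$,
\begin{equation}\label{phi}
1\leq\phi\leq2,\qquad0<\phi'\leq1,\qquad\phi''\leq-\phi/36.
\end{equation}
Let $f=0$ on $(-\infty,0]$ and $f=e^{-k_0^2}$ on $[z_{k_0},\infty)$. For $k\geq k_0$, set
$$\mu_k=\frac{4k}{\ell_k},\qquad\theta_k=\mu_k^2\,\frac{e^{-k^2}-e^{-(k+1)^2}}{e^{4k}-1-4k},$$
and define
$$f(z)=\left\{\begin{array}{ll}
e^{-(k+1)^2}&\mbox{on }[z_{k+1},c_k],\\[1mm]
e^{-(k+1)^2}+\theta_k\mu_k^{-2}\big(e^{\mu_k(z-c_k)}-1-\mu_k(z-c_k)\big)&\mbox{on }[c_k,z_k].
\end{array}\right.$$
Then $f(z_k)=e^{-k^2}$, so $f$ is continuous and nondecreasing. Moreover $f'(c_k)=0$ and
\begin{equation}\label{ode}
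f''=\mu_kf'+\theta_k\quad\mbox{on }(c_k,z_k).
\end{equation}
We have $\mu_k\leq4k2^k$ and $\theta_k\leq2\mu_k^2e^{-k^2-4k}$. Hence, on $(c_k,z_k)$,
\begin{equation}\label{theta}
\frac{\theta_k}f\leq32k^24^ke^{1-2k}\qquad\mbox{and}\qquad0\leq f'\leq8k2^ke^{-k^2}.
\end{equation}
Both upper bounds tend to $0$ as $k\to\infty$, because $4<e^2$. In particular $U$ is Lipschitz. Since $|\nabla U|\leq2f'+f$, for $k_0$ large we also have
\begin{equation}\label{loggrad}
\log|\nabla U|+1\leq-\frac{k^2}2\quad\mbox{on }\{c_k<z<z_k\}.
\end{equation}

\noindent{\bf Step 2:} The differential inequality\\
On $\{z>0\}$ we have $\partial_{x_N}U=f\phi'>0$. So $X=|\nabla U|^{p(x)-2}\nabla U$ is smooth up to the boundary in each of the regions $\{z_{k+1}<z<c_k\}$, $\{c_k<z<z_k\}$ and $\{z>z_{k_0}\}$ of $B_1$. Write $\nabla U/|\nabla U|=n_1\nabla z+n_2e_N$, and let $p'$ be the derivative of $p$ with respect to $z$. By \eqref{geom},
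\begin{equation}\label{divX}
\begin{split}
\frac{\div X}{|\nabla U|^{p-2}}={}&\big(1+(p-2)n_1^2\big)f''\phi+2(p-2)n_1n_2f'\phi'+\big(1+(p-2)n_2^2\big)f\phi''\\
&+f'\phi\,\Delta z+p'f'\phi\log|\nabla U|.
\end{split}
\end{equation}
Where $f$ is constant, the right-hand side equals $(p-1)f\phi''<0$, whatever the value of $p'$.

On $\{c_k<z<z_k\}$ we have $p'=A/(k\ell_k)$ and $z\geq\ell_k$. With $\nu=\min\{1,\frac{p_0-1}2\}$, we also have
$$\nu\leq1+(p-2)n_i^2\leq p_0\qquad\mbox{and}\qquad|2(p-2)n_1n_2|\leq p_0.$$
Using \eqref{phi}, \eqref{ode} and \eqref{loggrad}, we obtain
\begin{align*}
\frac{\div X}{\phi\,|\nabla U|^{p-2}}&\leq p_0(\mu_kf'+\theta_k)+p_0f'-\frac\nu{36}f+\frac{N-2}{\ell_k}f'-\frac{Ak}{2\ell_k}f'\\
&=\frac{f'}{\ell_k}\big(p_0\ell_k+N-2-p_0k\big)+\Big(p_0\theta_k-\frac\nu{36}f\Big).
\end{align*}
By \eqref{ell} and \eqref{theta}, both terms are nonpositive for all $k\geq k_0$ if $k_0$ is large.

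\noindent{\bf Step 3:} The weak formulation\\
Let $\varphi\in C_c^\infty(B_1)$, $\varphi\geq0$. The normal flux $X\cdot\nabla z$ has the sign of $f'$. It vanishes on both sides of $\{z=c_k\}$ and on the upper side of $\{z=z_{k+1}\}$, and it is positive on the lower side of $\{z=z_k\}$. By the divergence theorem and Step 2,
$$\int_{\{z_{k+1}<z<z_k\}}X\cdot\nabla\varphi~dx=-\int_{\{z_{k+1}<z<z_k\}}\varphi\div X~dx+\int_{\{z=z_k\}}\varphi\,X\cdot\nabla z~d\HN\geq0,$$
where the last trace is taken from below. In the same way, the integral of $X\cdot\nabla\varphi$ over $\{z>z_{k_0}\}$ is nonnegative. The field $X$ is bounded and vanishes a.e. on $\{z\leq0\}$. Summing over $k$, we get \eqref{Usuper} for smooth $\varphi$, and then by density for all nonnegative $\varphi\in W^{1,1}_0(B_1)$.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}
{\bf Step 1:} Choice of the exponent\\
In case (i), we take $z=x_1$ and $\ell_k=\max\{2^{-k},\omega^{-1}(A/k)\}$. Since \eqref{osgood} fails, Lemma \ref{series} gives \eqref{ell}. As $A/k\leq\omega(\ell_k)$ and $\omega$ is concave and increasing,
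$$\frac Ak\min\Big\{1,\frac s{\ell_k}\Big\}\leq\omega(s)\quad\mbox{for all }s\geq0.$$
By \eqref{modp}, $p$ has modulus $\omega$.

In case (ii), we take $z=(x_1^2+\dots+x_{N-1}^2)^{1/2}$ and $\ell_k=2^{-k}$, so that $z_k=2^{2-k}$. On the $k$-th layer $|\nabla p|=A2^k/k$, and this layer meets $B_1$ in a set of measure at most $C2^{-k(N-1)}$. Since $N\geq3$,
$$\sum_{k\geq k_0}\int_{B_1\cap\{z_{k+1}<z<z_k\}}|\nabla p|^{N-1}dx\leq C\sum_{k\geq k_0}k^{1-N}<\infty.$$
Hence the series \eqref{defp} converges in $W^{1,N-1}(B_1)$.

In both cases we choose $k_0$ so large that Proposition \ref{super} applies and $A/k_0\leq\epsilon$.

\medskip
\noindent{\bf Step 2:} From the supersolution to a solution\\
By the direct method, the functional $\int_{B_1}|\nabla u|^{p(x)}/p(x)\,dx$ has a minimizer $u$ in $U+W^{1,p(x)}_0(B_1)$. It satisfies
\begin{equation}\label{EL}
\int_{B_1}|\nabla u|^{p(x)-2}\nabla u\cdot\nabla\varphi~dx=0\quad\mbox{for all }\varphi\in W^{1,p(x)}_0(B_1).
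\end{equation}
Taking $\varphi=(-u)^+$, we get $u\geq0$. Taking $\varphi=(u-U)^+$ in \eqref{EL} and \eqref{Usuper}, we get
$$\int_{\{u>U\}}\big(|\nabla u|^{p(x)-2}\nabla u-|\nabla U|^{p(x)-2}\nabla U\big)\cdot\nabla(u-U)~dx\leq0,$$
so $u\leq U$ by strict monotonicity. By Theorem \ref{holder}, $u$ is continuous, and therefore $u=0$ on $B_1\cap\{z\leq0\}$. On the other hand, $u\not\equiv0$, because $u$ and $U$ have the same nonzero trace on $\partial B_1$. The set $B_1\cap\{z>0\}$ is connected and $p$ is locally Lipschitz there. By Theorem \ref{sobolev}, $u>0$ in this set. \qed

\begin{remark}
Theorem \ref{counter} also holds for the operator $\div(p(x)|\nabla u|^{p(x)-2}\nabla u)$, which is associated with the energy $\int|\nabla u|^{p(x)}dx$. Apart from a positive factor, the only change in \eqref{divX} is that $\log|\nabla U|$ becomes $\log|\nabla U|+1/p$, and this is covered by \eqref{loggrad}.
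\end{remark}

\appendix
\section{Appendix}
We collect here the auxiliary results used above. The first one consists of the Sobolev--Poincar\'e and Morrey inequalities on a compact connected manifold of dimension $N-1$ (see \cite{He}). We write $\nabla_S$ for the tangential gradient.

\begin{thm}\label{spheres}
Let $N\geq2$ and $\rho\in[1,2]$.
\begin{itemize}
\item[(i)] If $w\in W^{1,1}(S_\rho)$ vanishes on a set of measure at least $\sigma\HN(S_\rho)$, with $\sigma>0$, then
$$\|w\|_{L^{N/(N-1)}(S_\rho)}\leq C(N,\sigma)\|\nabla_Sw\|_{L^1(S_\rho)}.$$
\item[(ii)] If $q>N-1$ and $w\in W^{1,q}(S_\rho)$, then $\|w\|_{L^\infty(S_\rho)}\leq C(N,q)\|w\|_{W^{1,q}(S_\rho)}$.
\end{itemize}
\end{thm}

\noindent The next result is used only for the continuity of $u$ in Theorem \ref{counter}.

\begin{thm}[\cite{Al,FZ}]\label{holder}
Assume $(A)$ and \eqref{logH}. Then every bounded solution has a locally H\"older continuous representative.
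\end{thm}

\noindent Finally, we express the Osgood condition through a series.

\begin{Lem}\label{series}
Let $\omega$ be a modulus, $c>0$, and let $j_0$ be an integer with $0<c/j_0<\sup\omega$. Then $\sum_{j\geq j_0}\omega^{-1}(c/j)=\infty$ if and only if \eqref{osgood} holds.
\end{Lem}
\begin{proof}
Let $s_0=\omega^{-1}(c/j_0)$. Since $\omega^{-1}(c/j)=|\{s>0:\omega(s)<c/j\}|$, the series equals
$$\int_0^{s_0}\#\{j\geq j_0:\ j<c/\omega(s)\}\,ds.$$
The integrand lies between $c/\omega(s)-j_0$ and $c/\omega(s)$.
\end{proof}

\end{document}
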